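\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofclaim}
  {\par\noindent{\it Proof of the claim}. }{\hfill$\lozenge$\par\medskip}

\newcommand{\bid}{\overleftrightarrow}
\newcommand{\ori}{\overrightarrow}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title{A computer-free classification of the\\ 3-dicritical semi-complete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Havet, H\"orsch and Picasarri-Arrieta proved, with the help of a computer, that exactly eight semi-complete digraphs are $3$-dicritical. We give a short and self-contained proof of their theorem that uses no computer. It rests on a local property of such digraphs: for every arc $uv$, either the out-neighbours of $u$ other than $v$, or the in-neighbours of $v$ other than $u$, induce an acyclic digraph.
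\end{abstract}

\section{Introduction}

This article proves the classification of the $3$-dicritical semi-complete digraphs by an elementary argument that can be checked by hand. After fixing notation, we review what was known and outline the new proof.

\subsection{Definitions}

Digraphs are finite and have neither loops nor parallel arcs; see~\cite{BG} for standard terminology. A {\it digon} consists of two opposite arcs, and an arc that lies in no digon is {\it simple}. We write $x\to y$ if $xy$ is an arc, $x\mapsto y$ if it is a simple arc, and $x\lra y$ if it lies in a digon. A set $X$ {\it dominates} a disjoint set $Y$ if $x\to y$ for all $x\in X$ and $y\in Y$. The out- and in-neighbourhoods of $x$ are $N^+(x)$ and $N^-(x)$, and $S-x$ stands for $S\setminus\{x\}$. For distinct vertices $x$ and $y$, let
\[
M(x,y)=N^+(x)\cap N^-(y).
\]

Cycles are directed and need not be induced. We often identify a cycle with its vertex set, and $(x,y,z)$ denotes the directed triangle $x\to y\to z\to x$. A set of vertices is {\it acyclic} if it contains no cycle. A {\it $k$-dicolouring} colours the vertices with $k$ colours so that every colour class is acyclic. A digraph is {\it $k$-dicritical} if it has no $(k-1)$-dicolouring while each of its proper subdigraphs has one.

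A digraph is {\it semi-complete} if any two vertices are joined by at least one arc. Thus, if $xy$ is not an arc, then $y\mapsto x$. A {\it tournament} is a semi-complete digraph without digons. In a semi-complete digraph, a set that is not acyclic contains a digon or a directed triangle, since a longer cycle has a chord and can be shortened. An acyclic set $S$ induces a transitive tournament. If it is non-empty, it has a {\it first} vertex $f$ and a {\it last} vertex $\ell$, with $f\mapsto s$ for all $s\in S-f$ and $s\mapsto \ell$ for all $s\in S-\ell$.

\subsection{Context}

Dicolourings were introduced by Neumann-Lara~\cite{NL82}. He later showed that a tournament without a $2$-dicolouring has at least seven vertices, and found the four such tournaments of order seven~\cite{NL94}. Hoshino and Kawarabayashi~\cite{HK} constructed dense $k$-dicritical oriented graphs and conjectured an upper bound on the density of all $k$-dicritical oriented graphs. Prompted by that conjecture, Aboulker asked whether only finitely many tournaments are $k$-dicritical for each $k$ (see~\cite{HHP}).

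Havet, H\"orsch and Picasarri-Arrieta~\cite{HHP} settled the case $k=3$ for all semi-complete digraphs. They proved finiteness by hand, bounding the order in terms of the Ramsey number for triangles with six colours. They then obtained the exact list, Theorem~\ref{thm:main} below, through four computer searches. These run through $2^{15}$ tournaments of order nine and through extensions with up to eleven vertices, and the last one takes about two hours. We know of no other proof of the theorem.

\subsection{Our results}

We give a new proof of the following theorem, using neither computation nor any earlier result.

\begin{theorem}[Havet, H\"orsch and Picasarri-Arrieta~\cite{HHP}]\label{thm:main}
Up to isomorphism, the $3$-dicritical semi-complete digraphs are the following eight.
\begin{itemize}
\item $\bid{K_3}$: three vertices, pairwise joined by digons.
\item $\ori{W_3}$: a directed triangle and a fourth vertex joined by digons to the other three.
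\item $\mathcal{H}_5$: the vertices are $t,u,v,x,y$, the digons are $t\lra x$ and $t\lra y$, and the simple arcs are $tu$, $uv$, $vt$, $xu$, $xv$, $uy$, $vy$ and $yx$.
\item The four digraphs $\mathcal{R}(H_1,H_2)$, where each $H_i$ is a digon or a directed triangle: take disjoint copies of $H_1$ and $H_2$ and a further vertex $r$, and add all arcs from $r$ to $H_1$, from $H_1$ to $H_2$, and from $H_2$ to $r$.
\item $\mathcal{P}_7$: the tournament on $\mathbb{Z}_7$ in which $i\to j$ if and only if $j-i\in\{1,2,4\}$.
\end{itemize}
\end{theorem}

Finiteness follows, and so does the fact that exactly two tournaments are $3$-dicritical.

Our main tool is Lemma~\ref{lem:key}: for every arc $uv$, one of $N^+(u)-v$ and $N^-(v)-u$ is acyclic. Call an arc $uv$ {\it thin} if $M(u,v)=\emptyset$. The proof splits according to whether a thin arc exists. A thin arc divides the other vertices into three sets, which provide a $2$-dicolouring unless the digraph is $\mathcal{H}_5$ or some $\mathcal{R}(H_1,H_2)$. If no arc is thin, then every neighbourhood contains a cycle. Lemma~\ref{lem:key} then becomes very restrictive, and only $\bid{K_3}$, $\ori{W_3}$ and $\mathcal{P}_7$ remain.

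Some ingredients come from~\cite{HHP}, and we prove them again here. These are the $uv$-colourings, the acyclicity of $M(u,v)$ (stated there as the exclusion of two digraphs $O_4$ and $O_5$), and Lemma~\ref{lem:join}, whose proof we shorten. That paper also observes that if one arc of a transitive tournament is reversed, then a copy of $O_5$ may appear around it. Lemma~\ref{lem:key} comes from applying this observation to a whole colour class.

Section~\ref{sec:lemmas} contains the tools. Section~\ref{sec:thin} treats the digraphs with a thin arc, and Section~\ref{sec:nothin} treats the others and completes the proof. Section~\ref{sec:conclusion} comments on larger values of $k$.

\section{Useful lemmas}\label{sec:lemmas}

We begin with the easy direction of the theorem.

\begin{lemma}\label{lem:eight}
The eight digraphs of Theorem~\ref{thm:main} are $3$-dicritical and pairwise non-isomorphic.
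\end{lemma}
\begin{proof}
They are told apart by their orders and out-degree sequences. For each of them we show that there is no $2$-dicolouring. For each arc we then give a set $S$ whose complement is acyclic and which becomes acyclic when the arc is deleted. This suffices, since no vertex is isolated.

In $\bid{K_3}$ and $\ori{W_3}$, one vertex is joined by digons to all the others, and the others contain a cycle. So there is no $2$-dicolouring. For $S$, take the digon or the induced directed triangle containing the arc.

In a $2$-dicolouring of $\mathcal{H}_5$, the vertices $x$ and $y$ would share the colour not used on $t$. The cycles $(x,u,y)$ and $(x,v,y)$ would then make $(t,u,v)$ monochromatic. For $S$, take one of the two digons or one of these three triangles.

In a $2$-dicolouring of $\mathcal{R}(H_1,H_2)$, each $H_i$ would contain a vertex with the colour of $r$, giving a monochromatic triangle. For $S$, take $\{r,x,y\}$, $V(H_1)\cup\{y\}$ or $V(H_2)\cup\{x\}$, with suitable $x\in V(H_1)$ and $y\in V(H_2)$.

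In $\mathcal{P}_7$ every out-neighbourhood is a directed triangle. Hence acyclic sets have at most three vertices, and there is no $2$-dicolouring. The automorphisms $i\mapsto ai+b$ with $a\in\{1,2,4\}$ act transitively on the arcs, and for the arc $6\to 3$ we take $S=\{3,4,5,6\}$.
\end{proof}

From now on, $D$ is a $3$-dicritical semi-complete digraph. We use three remarks freely.
\begin{itemize}
\item If $D$ contains one of the eight digraphs, then it equals that digraph.
\item Reversing all arcs preserves our hypotheses, thin arcs, and the list of eight digraphs. The word {\it dually} refers to this symmetry.
\item Every vertex $x$ has at least two out-neighbours, and dually at least two in-neighbours. Otherwise a $2$-dicolouring of $D-x$ extends to $D$ by giving $x$ a colour missing from $N^+(x)$.
\end{itemize}

For an arc $uv$, a {\it $uv$-colouring} is a $2$-dicolouring of $D\setminus uv$, with colours red and blue, in which $u$ and $v$ are red. Thus every cycle that does not use the arc $uv$ receives both colours.

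\begin{lemma}\label{lem:colouring}
Every arc $uv$ has a $uv$-colouring. In any $uv$-colouring, the red vertices can be partitioned into a sequence
\[
P,\quad \{v\},\quad W,\quad \{u\},\quad Q,
\]
where $P$, $W$ and $Q$ may be empty, such that $x\mapsto y$ whenever $x$ lies in an earlier part than $y$ and $\{x,y\}\neq\{u,v\}$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item the red vertices of $N^-(v)-u$ lie in $P$, and those of $N^+(u)-v$ lie in $Q$;
\item all vertices of $M(u,v)$ are blue;
\item $W\cup\{u,v\}$ contains a cycle, and $W\neq\emptyset$ if $uv$ is simple.
\end{enumerate}
\end{lemma}
\begin{proof}
The digraph $D\setminus uv$ has a $2$-dicolouring. In any such colouring, some cycle of $D$ through $uv$ is monochromatic, say red. So $D\setminus uv$ has a red path from $v$ to $u$. Order the red vertices so that all arcs of $D\setminus uv$ between them go forward. The path goes forward, so $v$ precedes $u$. Let $P$, $W$ and $Q$ consist of the red vertices before $v$, between $v$ and $u$, and after $u$, respectively. Since $D$ is semi-complete, every red pair other than $\{u,v\}$ is joined by a simple forward arc. This gives~(a), and~(b) follows because $P\cap Q=\emptyset$. The inner vertices of the path lie in $W$, which gives~(c).
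\end{proof}

The letters $P$, $W$ and $Q$ always refer to the colouring under consideration. By~(b),
\begin{equation}\label{eq:M}
\text{$M(x,y)$ is acyclic for every arc $xy$.}
\end{equation}
Equivalently, if $M(x,y)$ contains a cycle, then $y\mapsto x$. The next lemma strengthens~\eqref{eq:M} and drives the whole proof.

\begin{lemma}\label{lem:key}
In every $uv$-colouring, one of the sets $N^+(u)-v$ and $N^-(v)-u$ is entirely blue. In particular, for every arc $uv$, one of these two sets is acyclic.
\end{lemma}
\begin{proof}
Otherwise there are vertices $p\in P$ and $q\in Q$. Then $pq$ is an arc and $M(p,q)$ includes $W\cup\{u,v\}$, which contains a cycle. This contradicts~\eqref{eq:M}.
\end{proof}

Our last tool recognises the digraphs $\mathcal{R}(H_1,H_2)$.

\begin{lemma}\label{lem:join}
Let $H_1$ and $H_2$ be disjoint cycles of $D$, each of length two or three. If $H_1$ dominates $H_2$, then $D=\mathcal{R}(H_1,H_2)$.
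\end{lemma}
\begin{proof}
Take $x\in H_1$ and $y\in H_2$. Let $x^-$ be the predecessor of $x$ on $H_1$ and $y^+$ the successor of $y$ on $H_2$. As $x,y\in M(x^-,y^+)$, the arc $xy$ is simple by~\eqref{eq:M}. Lemma~\ref{lem:colouring} therefore gives a vertex $r$ with $y\mapsto r\mapsto x$. It lies on neither cycle, because $H_1$ dominates $H_2$.

If $r$ dominates $H_1$, then $H_1\subseteq M(r,y')$ for every $y'\in H_2$. By~\eqref{eq:M}, $H_2$ dominates $r$, and so $D$ contains $\mathcal{R}(H_1,H_2)$. Dually, we are done if $H_2$ dominates $r$.

In the remaining case, $H_1$ has an arc $x_1x_2$ with $x_1\to r\to x_2$, and $H_2$ has an arc $y_1y_2$ with $y_1\to r\to y_2$. Then the cycle $(r,x_2,y_1)$ lies in $M(x_1,y_2)$, contradicting~\eqref{eq:M}.
\end{proof}

\section{The digraphs with a thin arc}\label{sec:thin}

This section accounts for five of the eight digraphs.

\begin{proposition}\label{prop:thin}
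If $D$ has a thin arc, then $D$ is $\mathcal{H}_5$ or one of the digraphs $\mathcal{R}(H_1,H_2)$.
\end{proposition}
\begin{proof}
Let $uv$ be thin. The sets $X=N^-(v)-u$ and $Y=N^+(u)-v$ are non-empty and disjoint. Let $T=V(D)\setminus(X\cup Y\cup\{u,v\})$. Since $D$ is semi-complete, we have
\[
x\mapsto u,\quad x\to v,\qquad u\to y,\quad v\mapsto y,\qquad v\mapsto t\mapsto u
\]
for all $x\in X$, $y\in Y$ and $t\in T$. Duality exchanges $u$ with $v$ and $X$ with $Y$.

\begin{claim}\label{cl:blue}
For $y\in Y$, in every $vy$-colouring, $u$ is blue and $\emptyset\neq W\subseteq X$. Dually, for $x\in X$, the vertex $v$ is blue in every $xu$-colouring.
\end{claim}
\begin{proofclaim}
The arc $vy$ is simple, so $W\neq\emptyset$. Every $w\in W$ satisfies $y\mapsto w\mapsto v$. As $u\to y$, we have $w\neq u$, so $w\in X$. The cycle $(u,y,w)$ now forces $u$ to be blue.
\end{proofclaim}

\begin{claim}\label{cl:triangle}
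No vertex of $T$ lies on a directed triangle with two vertices of $Y$, or with two vertices of $X$.
\end{claim}
\begin{proofclaim}
By duality, suppose that $(t,y,y')$ is a cycle with $t\in T$ and $y,y'\in Y$. We consider four colourings in turn, using Claim~\ref{cl:blue} in the first three.

In a $vy$-colouring, $u$ is blue and so is $t\in M(v,y)$. The cycle $(u,y',t)$ makes $y'$ red, so $y'\in Q$. Choosing $x\in W$, we obtain $x\in X$ with $y\to x\to y'$.

In a $vy'$-colouring, $u$ is blue and so is $y\in M(v,y')$. The cycle $(u,y,x)$ makes $x$ red, so $x\in P$. Choosing $x'\in W$, we obtain $x'\in X$ with $x\to x'$ and $y'\to x'$.

Now the cycle $(v,y',x')$ lies in $N^+(x)-u$. By Lemma~\ref{lem:key}, an $xu$-colouring makes all of $N^-(u)-x$ blue, including $t$ and $x'$. It also makes $v$ blue. Hence $(v,t,x')$ is not a cycle, and so $x'\to t$. It follows that $M(x,t)$ contains the cycle $(v,y',x')$ and that $M(x',y)$ contains the cycle $(u,v,t)$. By~\eqref{eq:M}, we have $t\to x$ and $y\to x'$.

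Finally, take an $xy'$-colouring. Both $u$ and $v$ lie in $M(x,y')$ and are blue, so $t$ is red. The cycles $(t,y,y')$ and $(t,x,x')$ make $y$ and $x'$ blue. Then the cycle $(u,y,x')$ is blue, a contradiction.
\end{proofclaim}

Suppose first that $X$ contains a cycle $C$, which we may take of length two or three. If $u\lra v$, then $C$ dominates this digon, and Lemma~\ref{lem:join} applies. Otherwise Lemma~\ref{lem:colouring} gives a vertex $t$ with $v\mapsto t\mapsto u$, so $t\in T$. If $t$ dominates a vertex of $C$, then it dominates the next one by Claim~\ref{cl:triangle}, and hence all of $C$. This would give $C\subseteq M(t,u)$, contrary to~\eqref{eq:M}. So $C$ dominates the cycle $(u,v,t)$, and again Lemma~\ref{lem:join} applies. The case where $Y$ contains a cycle is dual.

We may therefore assume that $X$ and $Y$ are acyclic. Let $x$ be the first vertex of $X$ and $y$ the last vertex of $Y$. We shall use the following fact twice:
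\begin{equation}\label{eq:cover}
\text{if $T=T_X\cup T_Y$, then $X\cup T_X$ or $Y\cup T_Y$ contains a cycle.}
\end{equation}
Indeed, $u$ has no out-neighbour in $X\cup T$ and $v$ has no in-neighbour in $Y\cup T$. So if~\eqref{eq:cover} failed, then $X\cup T_X\cup\{u\}$ and $Y\cup T_Y\cup\{v\}$ would be acyclic sets covering $D$.

First take $T_X=\{t\in T: x\mapsto t\}$ and $T_Y=\{t\in T: t\mapsto y\}$. The set $(Y\cup T_Y)-y$ lies in $M(v,y)$ and contains no out-neighbour of $y$. Hence $Y\cup T_Y$ is acyclic, and dually so is $X\cup T_X$. By~\eqref{eq:cover}, some $t\in T$ lies in neither $T_X$ nor $T_Y$, which means that $y\to t\to x$. Claim~\ref{cl:triangle} then gives $y'\mapsto t$ for all $y'\in Y-y$, and $t\mapsto x'$ for all $x'\in X-x$.

Suppose that $y\mapsto t$. This time take $T_X=T\cap N^+(t)$ and $T_Y=T\setminus T_X$. The set $X\cup T_X$ lies in $M(t,u)$, so it is acyclic. The set $(Y\cup T_Y)-t$ lies in $M(v,t)$ and contains no out-neighbour of $t$, so $Y\cup T_Y$ is acyclic too. This contradicts~\eqref{eq:cover}.

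Hence $t\lra y$, and dually $t\lra x$. Now $M(x,y)$ contains the cycle $(u,v,t)$, so $y\to x$ by~\eqref{eq:M}. The vertices $t,u,v,x,y$ thus carry a copy of $\mathcal{H}_5$.
\end{proof}

\section{The digraphs with no thin arc}\label{sec:nothin}

Throughout this section, until the final proof of Theorem~\ref{thm:main}, we assume that $D$ has no thin arc.

\begin{lemma}\label{lem:nothin}
The following statements and their duals hold.
\begin{enumerate}[label=(\alph*)]
\item Every out-neighbourhood contains a cycle.
\item The two ends of every arc have a common out-neighbour.
\item If $uv$ is an arc and $N^+(u)-v$ is acyclic, then the first vertex $s$ of this set satisfies $M(u,s)=\{v\}$. In particular, $v\to s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in N^+(u)$, the set $M(u,s)$ consists of the in-neighbours of $s$ within $N^+(u)$, and it is non-empty. This gives~(a) and~(c). For~(b), let $uv$ be an arc and $C$ a cycle in $N^+(u)$. If $v$ had no out-neighbour in $N^+(u)$, then $C$ would lie in $M(u,v)$, contrary to~\eqref{eq:M}.
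\end{proof}

We first deal with digons.

\begin{proposition}\label{prop:digon}
If $D$ has a digon, then $D$ is $\bid{K_3}$ or $\ori{W_3}$.
\end{proposition}
\begin{proof}
Let $u\lra v$.

\begin{claim}\label{cl:digon}
If a vertex $x$ dominates $\{u,v\}$, then $N^+(x)=\{u,v\}$. Dually, if $\{u,v\}$ dominates a vertex $z$, then $N^-(z)=\{u,v\}$.
\end{claim}
\begin{proofclaim}
Suppose that $S=N^+(x)\setminus\{u,v\}$ is non-empty, and let $S_u=S\cap N^+(u)$ and $S_v=S\cap N^+(v)$. If both were empty, then $S\subseteq M(x,u)$ would be acyclic, and the arc from $x$ to its first vertex would be thin. So we may assume that $S_v\neq\emptyset$. We show that
\begin{equation}\label{eq:step}
\text{every $y\in S_v$ satisfies $y\mapsto u$, and $y\mapsto r\mapsto v$ for some $r\in S_u$.}
\end{equation}

In an $xy$-colouring, $v\in M(x,y)$ is blue. So $u$ is red, and $u\in Q$. Hence $x\mapsto u$ and $y\mapsto u$, and $N^-(u)-v$ includes $W\cup\{x,y\}$, which contains a cycle. By Lemma~\ref{lem:key} applied to $vu$, the set $N^+(v)-u$ is acyclic. Its first vertex $s$ satisfies $u\to s$ by Lemma~\ref{lem:nothin}(c). Thus $s\notin\{x,y\}$, and so $s\to y$. Also $s\to x$ by~\eqref{eq:M}, since $M(x,s)$ contains the digon.

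In a $vy$-colouring, $u$ is blue and so is $s\in M(v,y)$. The cycle $(x,u,s)$ makes $x$ red, so $x\in P$. The arc $vy$ is simple because $v,y\in M(x,u)$, so there is a vertex $r\in W$. It satisfies $r\in S$ and $y\mapsto r\mapsto v$. The cycle $(v,y,r)$ cannot lie in $M(x,u)$, so $u\to r$. This proves~\eqref{eq:step}. The same statement holds with $u$ and $v$ exchanged.

By~\eqref{eq:step}, $S_v\subseteq M(x,u)$ is acyclic. Let $y$ be its first vertex. Applying~\eqref{eq:step} and then its symmetric version, we find $r\in S_u$ and $y'\in S_v$ with $y\mapsto r\mapsto v$ and $r\mapsto y'$. Then $y'\neq y$, so $y\to y'$. Hence the cycle $(v,y,r)$ lies in $M(x,y')$, contradicting~\eqref{eq:M}.
\end{proofclaim}

By Lemma~\ref{lem:nothin}(b), $u$ and $v$ have a common in-neighbour $x$ and a common out-neighbour $z$. If $x=z$, then $D$ contains $\bid{K_3}$. So assume that $x\neq z$. By Claim~\ref{cl:digon}, $N^+(x)=N^-(z)=\{u,v\}$, and in particular $z\to x$.

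The ends of $zx$ have a common out-neighbour, which lies in $\{u,v\}$. By symmetry it is $u$, so $z\lra u$. They also have a common in-neighbour, again in $\{u,v\}$. If it were $v$, then we would have $v\lra x$, and a $zx$-colouring would make both $u$ and $v$ blue. So it is $u$, and $u\lra x$. Now $u$ is joined by digons to all vertices of the cycle $(v,z,x)$, and $D$ contains $\ori{W_3}$.
\end{proof}

Only tournaments remain.

\begin{proposition}\label{prop:tournament}
If $D$ is a tournament, then $D=\mathcal{P}_7$.
\end{proposition}
\begin{proof}
We bound the order of $D$ by finding a vertex with small in- and out-degree. The following claim detects such a vertex.

\begin{claim}\label{cl:three}
If a vertex $m$ has three distinct out-neighbours $y$ for which $N^+(m)-y$ is acyclic, then $|N^+(m)|=3$. The dual statement also holds.
\end{claim}
\begin{proofclaim}
By Lemma~\ref{lem:nothin}(c), each such $y$ is the only in-neighbour within $N^+(m)$ of some vertex of $N^+(m)$. We thus obtain three distinct vertices of in-degree $1$ in $D[N^+(m)]$. They span three arcs, so they form a directed triangle and dominate every other vertex $z\in N^+(m)$. Such a vertex $z$ would violate~\eqref{eq:M} for the arc $mz$.
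\end{proofclaim}

Suppose that $D$ has at least eight vertices. Then some vertex has at least four out-neighbours, so $D$ contains a transitive tournament of order four. Let its vertices be $x_0,x_1,m,y_0$, in this order. By Lemma~\ref{lem:key} and duality, we may assume that $N^-(y_0)-x_0$ is acyclic. Keeping $m$ fixed, we construct further vertices so that, for every $j\geq0$,
\begin{equation}\label{eq:ladder}
\text{$x_j,x_{j+1},m,y_j$ is transitive in this order, and $N^-(y_j)-x_j$ is acyclic.}
\end{equation}

Assume~\eqref{eq:ladder} for $j$, and let $y_{j+1}$ be the last vertex of $N^-(y_j)-x_j$. By the dual of Lemma~\ref{lem:nothin}(c), we have $y_{j+1}\to x_j$. So $y_{j+1}$ is neither $x_{j+1}$ nor $m$, and is therefore dominated by both. Thus $N^-(y_j)$ contains the cycles $(x_j,x_{j+1},y_{j+1})$ and $(x_j,m,y_{j+1})$. Applying Lemma~\ref{lem:key} to the arcs $my_j$ and $x_{j+1}y_j$, we see that
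\[
N^+(m)-y_j\quad\text{and}\quad N^+(x_{j+1})-y_j\quad\text{are acyclic.}
\]

The second half of the step is dual to the first. Let $x_{j+2}$ be the first vertex of $N^+(x_{j+1})-y_j$. Then $y_j\to x_{j+2}$, so $x_{j+2}$ is neither $m$ nor $y_{j+1}$, and therefore dominates both. Thus $N^+(x_{j+1})$ contains the cycles $(y_j,x_{j+2},y_{j+1})$ and $(y_j,x_{j+2},m)$. Applying Lemma~\ref{lem:key} to the arcs $x_{j+1}m$ and $x_{j+1}y_{j+1}$, we see that
\[
N^-(m)-x_{j+1}\quad\text{and}\quad N^-(y_{j+1})-x_{j+1}\quad\text{are acyclic.}
\]
In particular,~\eqref{eq:ladder} holds for $j+1$.

As $y_2\to y_1\to y_0$ and $D$ has no digon, the vertices $y_0,y_1,y_2$ are distinct. Likewise $x_1,x_2,x_3$ are distinct. Claim~\ref{cl:three} gives $|N^+(m)|=|N^-(m)|=3$, so $D$ has seven vertices, a contradiction.

Hence $D$ has at most seven vertices. By Lemma~\ref{lem:nothin}(a), it has exactly seven, and every in- and out-neighbourhood is a directed triangle. It is well known that this determines $\mathcal{P}_7$; here is the argument. Call one vertex $0$, and let $(1,2,4)$ be its out-neighbourhood. All in- and out-degrees equal $3$, so the arcs from $N^-(0)$ to $N^+(0)$ form a perfect matching. Name the vertices of $N^-(0)$ so that these arcs are $6\to1$, $5\to2$ and $3\to4$. Then $N^+(1)=\{2,3,5\}$ is a directed triangle with $5\to2$, so $3\to5$. Hence $N^-(0)$ is the cycle $(3,5,6)$. All arcs are now determined, and they are those of $\mathcal{P}_7$.
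\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The eight digraphs are semi-complete, and they are $3$-dicritical and distinct by Lemma~\ref{lem:eight}. Conversely, a $3$-dicritical semi-complete digraph is on the list by Proposition~\ref{prop:thin} if it has a thin arc, and by Propositions~\ref{prop:digon} and~\ref{prop:tournament} if it has none.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The classification follows from the shape of the red class in a $uv$-colouring, together with the distinction between digraphs that have a thin arc and those that do not.

Havet, H\"orsch and Picasarri-Arrieta~\cite{HHP} conjecture that, for each $k\geq4$, only finitely many semi-complete digraphs are $k$-dicritical. The ordering in Lemma~\ref{lem:colouring} exists for every $k$, but in place of~\eqref{eq:M} it only shows that $M(u,v)$ is $(k-2)$-dicolourable. The proof of Lemma~\ref{lem:key} therefore does not carry over, and finding a substitute for that lemma would be a natural first step towards their conjecture.

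\begin{thebibliography}{9}

\bibitem{BG}
J.~Bang-Jensen and G.~Gutin.
\newblock {\em Digraphs: Theory, Algorithms and Applications}.
\newblock Springer, second edition, 2009.

\bibitem{HHP}
F.~Havet, F.~H\"orsch, and L.~Picasarri-Arrieta.
\newblock The 3-dicritical semi-complete digraphs.
\newblock {\em Electronic Journal of Combinatorics}, 32(1):P1.1, 2025. arXiv:2402.12014.

\bibitem{HK}
R.~Hoshino and K.~Kawarabayashi.
\newblock The edge density of critical digraphs.
\newblock {\em Combinatorica}, 35:619--631, 2015.

\bibitem{NL82}
V.~Neumann-Lara.
\newblock The dichromatic number of a digraph.
\newblock {\em Journal of Combinatorial Theory, Series B}, 33:265--270, 1982.

\bibitem{NL94}
V.~Neumann-Lara.
\newblock The 3 and 4-dichromatic tournaments of minimum order.
\newblock {\em Discrete Mathematics}, 135:233--243, 1994.

\end{thebibliography}

\end{document}
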